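\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\br}{\mathbf R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\mn}[1]{\Vert#1\Vert}
\numberwithin{equation}{section}

\begin{document}

\title[Solvability and changes of sign]{Solvability of second order operators whose principal part changes sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $P$ be a second order differential operator with $C^\infty$ coefficients in an open subset of $\br^n$, the coefficients of the derivatives being real. We call $P$ \emph{solvable} in the open set $U$ if
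\begin{equation}
Pu=f
\end{equation}
has a solution $u\in\mathcal D'(U)$ for every $f\in C_0^\infty(U)$, and \emph{solvable with order $N$} if $u$ can be taken of order at most $N$. Solvability at a point means solvability in some neighborhood of it.

For operators of principal type, solvability is equivalent to the Nirenberg--Treves condition $(\Psi)$, which forbids certain sign changes of the principal symbol; see \cite{NT,BF1,D1} and \cite[Chapter 26]{H3}. At double characteristics the lower order terms matter. For real principal symbols, Mendoza and Uhlmann \cite{MU} and Mendoza \cite{M} found obstructions in the sign changes of the subprincipal symbol. Dencker \cite{D2} extended these to limit bicharacteristics. Under smoothness and curvature assumptions he showed that solvability fails when the integral of the imaginary part of the subprincipal symbol has wells that are more than logarithmically deep. These conditions are only necessary.

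We give conditions that are both necessary and sufficient, for operators whose principal part is semidefinite at each point, with a sign that depends on the point. Every hypoelliptic operator with real coefficients has such a principal part \cite{H2}. The model is the forward-backward heat operator
\begin{equation}\label{model}
P=\partial_t-a(t,x)\Delta_x,\qquad a\in C^\infty\text{ real valued.}
\end{equation}
The case of constant sign is classical \cite{KN,OR}. Kannai \cite{K} discovered that \eqref{model} is hypoelliptic but not solvable when $a=-t$, and hypoellipticity in the presence of sign changes was studied further in \cite{BF2,Ak}. Solvability results for generalizations of Kannai's operator were obtained by Colombini, Pernazza and Treves \cite{CPT}. Colombini, Cordaro and Pernazza \cite{CCP} proved $L^2$ solvability under a condition of type $(\Psi)$, and Federico and Parmeggiani \cite{FP1,FP2} gave sufficient conditions for wider classes. Nonsolvability for related operators is proved in \cite{D3}. As far as we know, there has been no characterization for general smooth $a$, even with one space variable.

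For \eqref{model} our result is the following. The operator is solvable at a point if and only if, for all large $s$, the function $a$ does not change sign from $+$ to $-$ along the vector field
\begin{equation}\label{modelfield}
\partial_t+s\,\nabla_xa\cdot\nabla_x
\end{equation}
near that point. Nothing is assumed about the zeros of $a$. The natural guess, that the sign changes along the $t$ lines decide, is thus wrong. The second term in \eqref{modelfield} accounts for the wells of logarithmic depth, which cost only finitely many derivatives.

The analogous condition is necessary for general semidefinite principal parts (Theorem~\ref{necthm}). In that generality, the condition with $s=0$ characterizes solvability in measures (Theorem~\ref{meathm}). Theorem~\ref{mainthm} characterizes solvability in distributions for two classes, one of which contains \eqref{model}. Example~\ref{grushin} shows that this last result does not extend to all semidefinite principal parts. Indefinite principal parts are not treated.

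\section{Statement of results}

We describe $P$ by its transpose
\begin{equation}\label{Ldef}
L={}^tP=\sum_{i,j}a_{ij}(y)\partial_i\partial_j+B+c(y).
\end{equation}
Here $A=(a_{ij})$ is real and symmetric, $B$ is a real vector field, and $c$ may be complex. We write $A(\zeta)=A(y;\zeta)=\w{A(y)\zeta,\zeta}$ for covectors $\zeta$. Throughout, we work near a point $y_0$ and assume that
\begin{equation}\label{standing}
\text{$A(y)$ is positive or negative semidefinite for each $y$, and $B(y_0)\ne0$.}
\end{equation}
Put $a=\tr A$. Then $A$ has the sign of $a$, and $|a_{ij}|\le|a|$. For real $s$ define
\begin{equation}
B_s=B+s\dv A,\qquad \dv A=\sum_{i,j}(\partial_ia_{ij})\partial_j .
\end{equation}
Thus $B_0$ is the drift of $L$ in nondivergence form, and $B_{-1}$ is the drift in divergence form.

\begin{defn}
Condition $(\Psi_s)$ holds in $U$ if there is no integral curve $\gamma:[0,T]\to U$ of $B_s$ with $a(\gamma(0))>0>a(\gamma(T))$. It holds at $y_0$ if it holds in some neighborhood of $y_0$.
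\end{defn}

The condition is unchanged when $L$ is replaced by $-L$. To see what it means, suppose that $A=\phi G$ with $G\ge0$, $G\neq 0$ and $d\phi\ne0$. Then $(\Psi_s)$ requires
\[
B\phi\ge-s\,G(d\phi)\qquad\text{when }\phi=0 .
\]
So the drift may cross the interface in the forbidden direction, provided that the diffusion across the interface compensates for it.

For the necessity we must exclude that the diffusion acts only along the drift; see Example~\ref{ode}. We therefore assume that near $y_0$
\begin{equation}\label{T}
|a(y)|\le C\max\{|A(y;\zeta)|:\ |\zeta|=1,\ \w{B(y),\zeta}=0\}.
\end{equation}
This holds for all evolution operators, by which we mean that $y=(t,x)$, $Bt\neq0$, and the second order terms contain only $x$ derivatives. It also holds if $A=\phi G$, where $G\ge 0$ is smooth and $G(y_0)$ does not vanish identically on the annihilator of $B(y_0)$. That is always so when $G(y_0)$ has rank at least two.

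\begin{thm}\label{necthm}
Assume \eqref{standing} and \eqref{T}. If $P$ is solvable at $y_0$, then $(\Psi_s)$ holds at $y_0$ for all large $s$. If $P$ is solvable with order $N$ at $y_0$, then it holds for all $s\ge N$.
\end{thm}

\begin{thm}\label{meathm}
Assume \eqref{standing} and \eqref{T}. Then $P$ is solvable with order $0$ at $y_0$ if and only if $(\Psi_0)$ holds at $y_0$. In that case there is a neighborhood of $y_0$ in which $Pu=f$ is solved by a finite measure $u$ for every finite measure $f$. The sufficiency of $(\Psi_0)$ does not require \eqref{T}.
\end{thm}

\begin{thm}\label{mainthm}
Assume \eqref{standing}.

\textup{(i)} Let $y=(z,x)$ with $x\in\br^m$, where the $z$ variables may be absent, and let
\begin{equation}\label{class}
L=a\sum_{i,j=1}^m g_{ij}(y)\partial_{x_i}\partial_{x_j}+\sum_ke_k(z)\partial_{z_k}+\sum_{j=1}^mb_j(y)\partial_{x_j}+c(y)
\end{equation}
with $G=(g_{ij})$ smooth and positive definite. If $m=1$, assume that some $e_k$ is nonzero at $y_0$. Then the following are equivalent:
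\begin{enumerate}
\item $P$ is solvable at $y_0$;
\item $(\Psi_s)$ holds at $y_0$ for some $s\ge0$;
\item $(\Psi_s)$ holds at $y_0$ for all large $s$.
\end{enumerate}

\textup{(ii)} Let $L$ be any operator \eqref{Ldef} satisfying \eqref{T}, and assume that $\dv A=0$ at the zeros of $A$. Then $P$ is solvable at $y_0$ if and only if $(\Psi_0)$ holds at $y_0$.
\end{thm}

With one space variable we also get the exact order of the solutions.

\begin{cor}\label{cor}
Let $L=a\partial_x^2+\partial_t+b\partial_x+c$ in $\br^2$, and let $N\ge0$ be an integer. Then $P$ is solvable with order $N$ at $y_0$ if and only if $(\Psi_N)$ holds at $y_0$.
\end{cor}

The necessity is based on the following standard estimate, cf.\ \cite[Lemma 6.1.2]{H1}. We write $|v|_k$ for the $C^k$ norm.

\begin{rem}\label{estrem}
If $P$ is solvable in $U$ and $V\Subset U$ is open, then there are $C$, $M$ and $N$ such that
\begin{equation}\label{est}
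\Big|\int fv\,dy\Big|\le C|f|_M|Lv|_N,\qquad f,v\in C_0^\infty(V).
\end{equation}
If $P$ is solvable with order $N$, then that $N$ can be used. Indeed, the sets of smooth $f$ supported in $\overline V$ with $|\int fv|\le k|Lv|_k$ for all $v\in C_0^\infty(V)$ are closed, convex and symmetric. As $k$ varies they cover a Fr\'echet space, so one of them is a neighborhood of $0$. In the second case one uses $k|Lv|_N$. The validity of \eqref{est} is not affected by changes of coordinates.
\end{rem}

In Section~\ref{norm} we reduce the failure of $(\Psi_s)$ to three normal forms. The main difficulty is that the sign changes may be of infinite order, and may accumulate. For operators of principal type this was overcome by Moyer and H\"ormander, see \cite[Section 26.4]{H3}. We argue differently, by showing that along almost every integral curve the smallness of $A$ forces the smallness of all its derivatives. Sections~\ref{transp} and~\ref{simple} contradict \eqref{est} for each normal form. The sufficiency is proved in Section~\ref{apriori} by more classical means.

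\section{Examples}

\begin{exe}
For \eqref{model} we have $-{}^tP=a\Delta_x+\partial_t+2\nabla_xa\cdot\nabla_x+\Delta_xa$. Hence $B_s=\partial_t+(s+2)\nabla_xa\cdot\nabla_x$, and Theorem~\ref{mainthm} gives the criterion in the introduction. Take $x\in\br$. If $a=\kappa x-t$, then $P$ is solvable at the origin exactly when $\kappa\ne0$, so Kannai's operator becomes solvable when its interface is tilted. If $a=x^2-t$ or $a=x^3-t$, the origin is the only point at which $P$ is not solvable.
\end{exe}

\begin{exe}
Let $a=t^{2k}(x-t^l)$ in \eqref{model}, with $k,l\ge1$. The derivative of $x-t^l$ along \eqref{modelfield} is $st^{2k}-lt^{l-1}$. Hence $P$ is solvable at the origin if and only if $l>2k$. For odd $l>2k$ the operator is solvable although $a$ changes sign from $+$ to $-$ on the line $x=0$, at a point over which the principal symbol vanishes of second order.
\end{exe}

\begin{exe}
Let $P=\sum_jY_j^*\phi Y_j+Y_0+c$ with real vector fields $Y_j$, $Y_0(y_0)\ne 0$, and real $\phi$. This is the real case of the class in \cite{FP1}. Here $-{}^tP$ has $A=\phi\sum_j Y_j\otimes Y_j$ and $B_{-1}=Y_0$. If $\phi(y_0)=0$ and $\phi$ does not change sign from $+$ to $-$ along $Y_0$, then Proposition~\ref{l2prop} gives $L^2$ solvability at $y_0$, with no transversality or commutator assumptions. Under \eqref{T}, Theorem~\ref{meathm} determines exactly when there are measure solutions.
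\end{exe}

\begin{exe}\label{ode}
Let $L=\partial_t-t^3\partial_t^2$. Every condition $(\Psi_s)$ fails at $t=0$. However,
\[
\re\int Lv\,\overline{\partial_tv}=\int\big(1+\tfrac32t^2\big)|\partial_tv|^2
\]
for test functions $v$, so $P$ is solvable. Thus \eqref{T} cannot be omitted from Theorem~\ref{necthm}.
\end{exe}

\begin{exe}\label{grushin}
Let
\[
L=2\partial_t-t\big(\partial_t^2+\partial_{x_1}^2+(t^2+x_1^2)\partial_{x_2}^2\big).
\]
Then \eqref{T} holds near the origin, and $B_s=(2-s)\partial_t$, so $(\Psi_s)$ holds for $s\ge2$. But $L$ annihilates holomorphic functions of $Z=x_2+i(t^2+x_1^2)/2$. Take $F(Z)=\int e^{iZ\xi}\psi(\xi)\,d\xi$ with $0\le\psi\in C_0^\infty((1,2))$ and $\psi\ne0$. Put $v=\chi F(\lambda Z)$, where $\chi$ is a cutoff function equal to $1$ near the origin. Then $|Lv|_N$ decreases faster than any power of $\lambda$, so \eqref{est} fails with $f=\bar v$. Thus $P$ is not solvable, and $G$ cannot be allowed to degenerate in Theorem~\ref{mainthm}(i).
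\end{exe}

\section{The normal form}\label{norm}

We start with a lemma of the same kind as the results on roots of smooth functions in \cite{CJS,GG}.

\begin{lem}\label{varlem}
Let $g$ be real and smooth near a compact box $K$. For every $\ep>0$,
\[
\int_{K\cap\{|g|\le\eta\}}|\nabla g|\,dy\le C_\ep\eta^{1-\ep},\qquad 0<\eta\le1 .
\]
\end{lem}

\begin{proof}
It suffices to prove this uniformly on the lines parallel to a coordinate axis, for the derivative along the line. Take an integer $k\ge1/\ep$, and divide the line into $O(\eta^{-1/k})$ intervals of length at most $\eta^{1/k}$. On each of them there is a polynomial $p$ of degree at most $k$ with $|g-p|\le C\eta$ and $|g'-p'|\le C\eta^{1-1/k}$. The integral of $|p'|$ over the set where $|p|\le(C+1)\eta$ is at most $2k(C+1)\eta$. Hence each interval contributes $O(\eta)$.
\end{proof}

\begin{lem}\label{linelem}
Let $g$ be real and smooth near the compact box $[0,T]\times\omega$. For almost every $x\in\omega$ the following is true. Suppose that $I_\eta\subset[0,T]$ are intervals, defined for small $\eta>0$, such that $|g(t,x)|\le\eta$ for $t\in I_\eta$, and $|I_\eta|\ge c_\ep\eta^\ep$ for every $\ep>0$. Then for all $\alpha$ and $\ep>0$,
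\begin{equation}\label{flat}
|\partial_{t,x}^\alpha g(t,x)|\le C_{\alpha,\ep}\,\eta^{1-\ep},\qquad t\in I_\eta .
\end{equation}
\end{lem}

\begin{proof}
Let $h$ be $g$ or one of its derivatives. By Lemma~\ref{varlem} the function
\[
x\mapsto\sum_{j\ge0}2^{j(1-\ep)}\int_{\{t:\,|h(t,x)|\le2^{-j}\}}|\nabla h(t,x)|\,dt
\]
is integrable. Fix $x$ so that it is finite for all $h$ and all rational $\ep>0$. Then
\[
\int_{\{t:\,|h(t,x)|\le\delta\}}|\nabla h(t,x)|\,dt\le C_{h,\ep}\,\delta^{1-\ep},\qquad0<\delta\le1 .
\]
Assume inductively that $h=O(\eta^{1-\ep})$ on $I_\eta\times\{x\}$ for every $\ep$, and let $h_1$ be a first derivative of $h$. Then $\int_{I_\eta}|h_1|\,dt=O(\eta^{1-2\ep})$. For small $\eta$, each $t\in I_\eta$ lies in a subinterval of length $\ell=\eta^\ep$. Taylor's formula and the equivalence of norms on polynomials of degree less than $k$ give
\[
|h_1(t,x)|\le C_k\Big(\ell^{-1}\int_{I_\eta}|h_1|\,dt+\ell^k\Big).
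\]
This is $O(\eta^{1-3\ep})$ if $k\ge1/\ep$, which completes the induction.
\end{proof}

In coordinates $(t,x)\in\br\times\br^{n-1}$ we denote the dual variables by $\zeta=(\tau,\xi)$.

\begin{prop}\label{normprop}
Assume that \eqref{T} holds in $V$, and that $(\Psi_s)$ fails in $V$ for some $s\ge0$. Then there are coordinates $(t,x)$ in an open subset of $V$ for which \textup{(I)} or \textup{(II)} holds.

\textup{(I)} Near the origin, $L=\partial_t-t^kQ+c$ with $k$ odd. Here $Q$ is a real second order operator whose leading coefficients form a matrix $G\ge0$ with $G(0;0,\xi)\not\equiv0$. Moreover, one of the following holds:
\begin{itemize}
\item[(Ia)] $k\ge3$, or else $k=1$ and $G(dt)=0$ when $t=0$;
\item[(Ib)] $k=1$, and $\beta=G(0;dt)$ satisfies $\beta>0$ and $s\beta<1$.
\end{itemize}

\textup{(II)} Near a segment $[0,T]\times\{0\}$, $L=\partial_t+R+c$, where $R$ has order two. For every small $\eta>0$ there are an interval $I_\eta=[t',t'']\subset(0,T)$ and a vector $\xi$ with $|\xi|\le2$ such that
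\begin{equation}\label{ends}
A(t',0;0,\xi)\ge c_0\eta,\qquad A(t'',0;0,\xi)\le-c_0\eta,
\end{equation}
with $c_0>0$ fixed. For every $\ep>0$ we have $|I_\eta|\ge c_\ep\eta^\ep$, and every derivative of every coefficient of $R$ is $O(\eta^{1-\ep})$ on $I_\eta\times\{0\}$.
\end{prop}

\begin{proof}
Take an integral curve of $B_s$ on which $a$ changes sign from $+$ to $-$. It is not constant, and we may assume that it is injective, by reducing $T$ modulo the period if there is one. Near the curve we choose coordinates with $B_s=\partial_t$. In these coordinates $L=\partial_t+R+c$. The coefficients of $R$, and those of $B-B_s$, are linear combinations with smooth coefficients of the entries of $A$ and their first derivatives. We now let $a$ be the trace of $A$ in the new coordinates, which does not alter its sign. There is a box $[0,T]\times\omega$ with $a(0,x)>0>a(T,x)$ for $x\in\omega$.

Suppose first that, for some $x$ in the interior of $\omega$, the function $t\mapsto a(t,x)$ changes sign from $+$ to $-$ at a zero of finite order. Choose such a zero with the least possible order $k$. Each neighboring line has a sign change from $+$ to $-$ at a nearby zero. The order of that zero is at most $k$, hence equal to $k$. It therefore lies on the smooth hypersurface $t=\theta(x)$ defined by $\partial_t^{k-1}a=0$.

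With $\phi=t-\theta(x)$, we conclude that $a$ is $-\phi^k$ times a positive function. Since $|a_{ij}|\le|a|$, we get $A=-\phi^kG_1$ with $G_1$ smooth, nonnegative and nonzero. On $\phi=0$ we have
\[
1=B_s\phi=B\phi\quad\text{if }k>1,\qquad 1=B_s\phi=B\phi-sG_1(d\phi)\quad\text{if }k=1 .
\]
Thus $B\phi>0$, and we can choose new coordinates in which $B=\partial_t$ and the hypersurface is $t=0$. Then $L=\partial_t-t^kQ+c$. Dividing \eqref{T} by $|t|^k$ and letting $t\to0$, we see that $G(0;0,\xi)\not\equiv0$. If $k=1$, then $G(dt)=G_1(d\phi)/B\phi$ on $t=0$, so $sG(dt)<1$ there. If $G(dt)$ vanishes on $t=0$ near the origin, we have (Ia). Otherwise we get (Ib) by moving the origin slightly along $t=0$.

Suppose next that there is no such zero. Choose $x$ in the interior of $\omega$ so that Lemma~\ref{linelem} applies to all entries of $A$, and make it the origin. For small $\eta$ let $t''$ be the first time at which $a(t,0)=-\eta$, and let $t'$ be the last earlier time at which $a(t,0)=\eta$. Then $|a_{ij}(t,0)|\le\eta$ on $I_\eta=[t',t'']$.

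This interval contains a zero of $a(\cdot,0)$ of infinite order. Otherwise the zeros would be finite in number, and one of them would be a sign change from $+$ to $-$. Taylor's formula now gives $\eta\le C_k|I_\eta|^k$ for all $k$. Lemma~\ref{linelem} then yields the bounds for $R$. It also shows that $B=\partial_t+o(1)$ on $I_\eta\times\{0\}$ as $\eta\to0$.

By \eqref{T}, the nonnegative forms $q_1(\xi)=A(t',0;0,\xi)$ and $q_2(\xi)=-A(t'',0;0,\xi)$ therefore satisfy $q_j(\xi_j)\ge4c_0\eta$ for some unit vectors $\xi_j$ and a fixed $c_0>0$. By the triangle inequality for $q_1^{1/2}$ and $q_2^{1/2}$, one of the vectors $\xi_1$, $\xi_2$, $\xi_1+\xi_2$ satisfies \eqref{ends}.
\end{proof}

\section{The transport equations}\label{transp}

In cases (Ia) and (II) a linear phase function is enough. The amplitude is given by the next lemma, in which all constants are independent of the large parameter $\mu$.

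\begin{lem}\label{wkblem}
Let $I=[t',t'']$ have bounded length, and put $K=I\times\{|x|\le\mu^{-4}\}$. Let $\mathcal M=\partial_t-q+\mathcal R$, where $\mathcal R$ is a differential operator of order two. Assume that on $K$ all derivatives of $q$ are $O(\mu^3)$, and all derivatives of the coefficients of $\mathcal R$ are $O(\mu^{-20})$. Assume also that $|I|\ge 4/\mu$ and
\[
\re q(t,0)\ge\mu^2\ \text{ on }[t',t'+2/\mu],\qquad \re q(t,0)\le-\mu^2\ \text{ on }[t''-2/\mu,t''].
\]
Then for every $J$ there is $w\in C_0^\infty(K)$, equal to $1$ at some point, such that
\[
|w|_k\le C_{k,J}\,\mu^{4k},\qquad|\mathcal Mw|_k\le C_{k,J}\,\mu^{4k-J}\qquad\text{for all }k .
\]
\end{lem}

\begin{proof}
Let $t_*$ be a point where a primitive of $\re q(\cdot,0)$ attains its maximum over $I$. Its distance to the endpoints is at least $2/\mu$. Put
\[
\Phi(t,x)=\int_{t_*}^tq(t_1,x)\,dt_1 .
\]
All derivatives of $\Phi$ are $O(\mu^3)$, so $\Phi(t,x)-\Phi(t,0)=O(1/\mu)$ on $K$. Hence $\re\Phi\le C$ on $K$, and $\re\Phi\le C-\mu$ when $t$ is within $1/\mu$ of an endpoint.

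We have $e^{-\Phi}\mathcal Me^\Phi=\partial_t+\mathcal R_1$, where all derivatives of the coefficients of $\mathcal R_1$ are $O(\mu^{-14})$. Take $\chi\in C_0^\infty(\{|x|<1\})$ with $\chi(0)=1$, and define
\[
w_0=\chi(\mu^4x),\qquad w_{j+1}(t,x)=-\int_{t_*}^t\mathcal R_1w_j(t_1,x)\,dt_1 .
\]
By induction, $\partial^\alpha w_j=O(\mu^{4|\alpha|-6j})$. The sum $W=w_0+\dots+w_J$ satisfies $(\partial_t+\mathcal R_1)W=\mathcal R_1w_J$ and $W(t_*,0)=1$.

Choose $\psi\in C_0^\infty((t',t''))$ equal to $1$ at distance at least $1/\mu$ from the endpoints, with $\psi^{(k)}=O(\mu^k)$. Then $w=\psi e^\Phi W$ has the stated properties, because the terms containing derivatives of $\psi$ carry a factor $e^{-\mu}$.
\end{proof}

\begin{prop}\label{degprop}
In cases \textup{(Ia)} and \textup{(II)}, the estimate \eqref{est} fails for all $M$ and $N$.
\end{prop}

\begin{proof}
Put $\eta=\mu^{-100}$ and $\lambda=\mu^{205/4}$, so that $\lambda^2\eta=\mu^{5/2}$.

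In case (II) take $I=I_\eta$. By Taylor's formula in $x$, all derivatives of the coefficients of $R$ are $O(\eta\mu^{1/4})$ on $K$. We have
\[
e^{-i\lambda\w{x,\xi}}Le^{i\lambda\w{x,\xi}}=\partial_t-q+\mathcal R,\qquad q=\lambda^2A(t,x;0,\xi)-c .
\]
The derivatives of $q$ are $O(\mu^{11/4})$, and those of the coefficients of $\mathcal R$ are $O(\lambda\eta\mu^{1/4})=O(\mu^{-48})$. The function $A(t,0;0,\xi)$ varies by $O(\eta\mu^{-3/4})$ on subintervals of length $2/\mu$. Thus \eqref{ends} gives the sign conditions, and Lemma~\ref{wkblem} applies.

In case (Ia) fix $\xi$ with $G(0;0,\xi)>0$. Define $\varrho$ by $\varrho^{k+1}=\eta$, substitute $t=\varrho t_1$, and take $t_1\in I=[-1,1]$. Then
\[
\varrho\, e^{-i\lambda\w{x,\xi}}Le^{i\lambda\w{x,\xi}}=\partial_{t_1}-q+\mathcal R,\qquad q=-\mu^{5/2}t_1^k\,G(\varrho t_1,x;0,\xi)-\varrho c,
\]
and $q$ satisfies the hypotheses of the lemma. The coefficients of $\mathcal R$ and their derivatives are
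\[
O(\eta\lambda\varrho^{-1}+\eta\varrho^{-2}).
\]
If $k\ge3$, then $\varrho\ge\mu^{-25}$, so this is $O(\mu^{-20})$. If $k=1$, then $\varrho=\mu^{-50}$. Since $G\ge0$ and $G(dt)=0$ on $t=0$, all the $tt$ and $tx$ entries of $G$ vanish on $t=0$. They are therefore $O(\varrho)$, with all derivatives in $(t_1,x)$. The bound improves to $O(\eta\lambda+\eta\varrho^{-1})=O(\mu^{-48})$, and the lemma applies again.

In both cases let $v=e^{i\lambda\w{x,\xi}}w$, expressed in the variables $(t,x)$. Since $|w|\ge1/2$ on a ball of radius comparable to $\mu^{-4}$, we obtain for large $\mu$
\[
\int|v|^2\ge\mu^{-C},\qquad|v|_M\le\mu^C,\qquad|Lv|_N\le\mu^{C-J},
\]
with $C$ independent of $J$. For $J>3C$ this contradicts \eqref{est} with $f=\bar v$.
\end{proof}

\section{The simple sign changes}\label{simple}

In case (Ib) the approximate solutions have limited smoothness at $t=0$, as one sees from the solution $|t|^{1+1/\beta}$ of $u'=\beta tu''$ on $t>0$. We construct them on the Fourier transform side.

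\begin{prop}\label{simpleprop}
In case \textup{(Ib)}, the estimate \eqref{est} fails for all $M$ if $N<\nu=1/\beta$.
\end{prop}

\begin{proof}
Put $Y=(T,X)=\lambda(t,x)$. Let $\mathcal B$ be the set of operators $T\partial_i\partial_j$, $\partial_i$ and $1$ in the $Y$ variables. By Taylor's formula,
\begin{equation}\label{taylor}
\lambda^{-1}L=\sum_{j=0}^J\lambda^{-j}L_j+\lambda^{-J-1}\widetilde L,\qquad L_0=\partial_T-T\sum G_{ij}(0)\partial_i\partial_j .
\end{equation}
Each $L_j$ is a linear combination of the operators in $\mathcal B$ with polynomial coefficients. The operator $\widetilde L$ is such a combination with coefficients whose derivatives are $O(\w Y^{J+1})$, uniformly when $Y/\lambda$ is in a fixed neighborhood of $0$.

We look for $u(Y)=\int e^{i\w{Y,\zeta}}w(\zeta)\,d\zeta$, and let $\widehat L_j$ denote the action of $L_j$ on $w$. With $g(\zeta)=G(0;\zeta)$ we have
\[
\widehat L_0w=i\big(\tau w+\partial_\tau(gw)\big).
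\]
Write $g=\beta(\tau-\tau_0(\xi))^2+h(\xi)$, where $\tau_0$ is linear and $h\ge0$. If $h\not\equiv0$, choose a closed ball $\omega$ on which $h>0$, and put $D=\br\times\omega$. If $h\equiv0$, then $\tau_0\not\equiv0$ because $g(0,\xi)\not\equiv0$. We then choose a closed ball $\omega$ on which $\tau_0<0$, and put $D=\{\xi\in\omega,\ \tau>\tau_0(\xi)\}$.

In both cases $g>0$ in $D$, and $D$ contains $\{0\}\times\omega$. Define
\[
E(\tau,\xi)=\frac1{g(\tau,\xi)}\exp\Big(-\int_0^\tau\frac{\tau'\,d\tau'}{g(\tau',\xi)}\Big)\qquad\text{in }D .
\]
Then
\begin{equation}\label{L0}
\widehat L_0(Er)=i\,gE\,\partial_\tau r .
\end{equation}
For large $|\tau|$ we have $E=O(|\tau|^{-2-\nu})$, and $\partial_\tau\log E$ and $\partial_\xi\log E$ are symbols in $\tau$ of orders $-1$ and $0$. If $h\equiv0$, then $E=O(e^{-c/(\tau-\tau_0)})$ as $\tau\to\tau_0$, for some $c>0$. In that limit the derivatives of $\log E$ grow at most like powers of $(\tau-\tau_0)^{-1}$.

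Fix $0\le\psi\in C_0^\infty$, not identically zero, with support in the interior of $\omega$. Let $S^m$ be the space of smooth functions $r$ in $D$ that vanish for $\xi\notin\operatorname{supp}\psi$ and satisfy
\[
|\partial_\tau^k\partial_\xi^\alpha r|\le C_{k,\alpha,\ep}|\tau|^{m+\ep-k}\qquad\text{for large $|\tau|$ and all }k,\ \alpha,\ \ep>0 .
\]
When $h\equiv0$ we also require each derivative to be bounded by a power of $(\tau-\tau_0)^{-1}$ as $\tau\to\tau_0$. For $r\in S^m$ the function $Er$, extended by zero, is smooth on $\br^n$. It is a symbol in $\tau$ of order $m-2-\nu+\ep$, with compact support in $\xi$.

Multiplication by polynomials in $Y$ preserves $ES^m$, and the operators in $\mathcal B$ map $ES^m$ into $ES^{m+1}$. Division by $g$ maps $S^1$ into $S^{-1}$, and integration from $\tau=0$ maps $S^{-1}$ into $S^0$. Starting with $r_0=\psi(\xi)$, we can therefore use \eqref{L0} to find $r_1,\dots,r_J\in S^0$ such that
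\begin{equation}\label{rec}
\sum_{l=0}^j\widehat L_l(Er_{j-l})=0,\qquad0\le j\le J .
\end{equation}

Let $\chi\in C_0^\infty(\br)$ equal $1$ near $0$, and take
\[
w=\chi(\tau/R)\sum_{j=0}^J\lambda^{-j}Er_j,\qquad R\ge1 .
\]
Then $u$ is a Schwartz function. Fix $0<\ep<\nu-N$. Applied to $w$, the operators in $\mathcal B$ give symbols of order $-1-\nu+\ep<-1-N$, uniformly in $R$ and $\lambda\ge1$. It follows that
\begin{equation}\label{decay}
|\partial^\alpha Hu(Y)|\le C_k\w Y^{-k},\qquad H\in\mathcal B,\quad|\alpha|\le N,
\end{equation}
for every $k$, with the same uniformity.

By \eqref{rec}, the function $\sum_{j\le J}\lambda^{-j}\widehat L_jw$ is a sum of two parts. The first is $\lambda^{-J-1}$ times a symbol of order $-1-\nu+\ep$. The second consists of the terms in which $\chi(\tau/R)$ is differentiated. These have the same order and are supported where $|\tau|$ is comparable to $R$, so they contribute $O(R^{N-\nu+\ep})$ to the $C^N$ norm. Choose $R=R(\lambda)\to\infty$ so that this is $O(\lambda^{-J-1})$. The remainder in \eqref{taylor} is controlled by \eqref{decay}.

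Now put $v(y)=\chi_0(y)u(\lambda y)$, where $\chi_0$ is a cutoff function with small support that equals $1$ near $0$. By \eqref{decay}, the commutator $[L,\chi_0]$ contributes terms that decrease rapidly in $C^N$. Altogether,
\[
|Lv|_N\le C\lambda^{N-J}.
\]
As $\lambda\to\infty$, $u$ converges uniformly to $u_0=\int e^{i\w{Y,\zeta}}E\psi\,d\zeta$, and $u_0(0)>0$. Choose $F\in C_0^\infty$ with $\int Fu_0\ne0$, and let $f(y)=F(\lambda y)$. Then \eqref{est} would give $\lambda^{-n}\le C\lambda^{M+N-J}$ for large $\lambda$. This is false when $J>M+N+n$.
\end{proof}

\section{The a priori estimates}\label{apriori}

Let $X$ be a real vector field with $X(y_0)\ne0$, along which $a$ does not change sign from $+$ to $-$ near $y_0$. Choose functions $(t,x')$ that are coordinates centered at $y_0$ with $X=\partial_t$, and put $U_\delta=\{|t|<\delta,\ |x'|<\delta\}$. The operators and integrals below still refer to the original coordinates. For small $\delta$ let
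\[
O=\{(t,x')\in U_\delta:\ a(t_1,x')>0\text{ for some }t_1\in(-\delta,t]\}.
\]
This set is open and is preserved when $t$ increases in $U_\delta$. We have $a\le0$ outside $O$, and by hypothesis $a\ge0$ on the closure of $O$. The first estimate is the classical maximum principle, applied on each side of the boundary of $O$.

\begin{prop}\label{maxprop}
Let $L'=\sum a_{ij}\partial_i\partial_j+X$. For small $\delta$,
\[
|v|_0\le C\delta|L'v|_0,\qquad v\in C_0^\infty(U_\delta).
\]
\end{prop}

\begin{proof}
We may assume that $v$ is real. Choose an affine function $\ell$ with $\ell(y_0)=0$ and $X\ell\ge1$ near $y_0$, and put $\varrho=\sup_{U_\delta}|\ell|=O(\delta)$.

Let $F$ be the closure of $O$ in $U_\delta$, and suppose that $v/(2\varrho-\ell)$ has a positive maximum $m$ over $F$, attained at $y_1$. Then $h=v-m(2\varrho-\ell)$ attains its maximum over $F$ at $y_1$. Since $F$ is preserved when $t$ increases, $Xh(y_1)\le0$. Moreover, either $A(y_1)=0$, or $A(y_1)\ge0$ and $y_1$ lies in the open set $O$. In both cases $\sum a_{ij}\partial_i\partial_jh\le0$ at $y_1$. Hence $L'v(y_1)\le-m$, which gives $v\le3\varrho|L'v|_0$ on $F$. The same holds for $-v$.

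The set $U_\delta\setminus O$ is relatively closed and is preserved when $t$ decreases. On it $A\le0$, and the points where $A\ne0$ are interior points. The same argument therefore applies there to $-L'$, with the weight $2\varrho+\ell$.
\end{proof}

The second estimate uses the sign of $a$ as a multiplier, a device that goes back to \cite{NT}; see also \cite{L}.

\begin{prop}\label{l2prop}
Assume that $A(y_0)=0$, and let $L'=\sum\partial_ia_{ij}\partial_j+X$. For small $\delta$ and $w\in C_0^\infty(U_\delta)$,
\begin{equation}\label{l2}
\delta^{-1}\mn w^2+\int|\w{A\nabla w,\nabla\bar w}|\,dy\le C\delta\mn{L'w}^2,
\end{equation}
where $\mn\cdot$ is the $L^2$ norm.
\end{prop}

\begin{proof}
Let $\sigma=1$ on $O$ and $\sigma=-1$ elsewhere. Then $\sigma$ is nondecreasing in $t$, and $\sigma A\ge0$. The entries $\sigma a_{ij}$ are Lipschitz continuous, because $\sigma$ is locally constant where $A\ne0$. Their gradients equal $\sigma\nabla a_{ij}$ almost everywhere, since the gradient of a Lipschitz function vanishes almost everywhere on its zero set. Hence integration by parts produces no term from the jump of $\sigma$.

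Put $m=\sigma+\kappa t/\delta$ with $0<\kappa\le1/2$, and let $\mathcal E$ be the integral in \eqref{l2}. Then
\[
-\re\int m\bar w\,L'w=\int m\w{A\nabla w,\nabla\bar w}+\frac\kappa\delta\re\int\bar w\w{A\nabla w,\nabla t}-\frac12\int m\,X|w|^2 .
\]
The first term on the right is at least $\mathcal E/2$. Since $|A|\le C\delta$ in $U_\delta$, the Cauchy--Schwarz inequality bounds the second from below by $-\mathcal E/4-C\kappa^2\delta^{-1}\mn w^2$. By the monotonicity of $\sigma$, the third is at least $(\kappa/(2\delta)-C)\mn w^2$. Taking first $\kappa$ and then $\delta$ small, we obtain
\[
\delta^{-1}\mn w^2+\mathcal E\le C\mn w\,\mn{L'w},
\]
which implies \eqref{l2}.
\end{proof}

Differentiating a degenerate equation changes its drift, as is familiar from \cite{KN} and from the threshold conditions at radial points \cite{V}. This converts $(\Psi_s)$ into the hypothesis of Proposition~\ref{l2prop}. For operators of the form \eqref{class}, write $\mn v_r=\mn{\w{D_x}^rv}$.

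\begin{prop}\label{sobprop}
Let $L$ be given by \eqref{class}. Assume that $a(y_0)=0$, $B_s(y_0)\ne0$, and that $(\Psi_s)$ holds at $y_0$, where $s\ge0$. With $r=s+1$ we then have
\[
\mn v_r\le C\mn{Lv}_r
\]
for all $v\in C_0^\infty$ supported in a sufficiently small neighborhood of $y_0$.
\end{prop}

\begin{proof}
Modify the coefficients away from $y_0$ so that all their derivatives are bounded and $G$ is uniformly positive definite. Let $\Psi^k$ denote the pseudodifferential operators of order $k$ in $x$, with $z$ as a parameter. Put $Q=\sum g_{ij}\partial_{x_i}\partial_{x_j}$, and let $\Lambda\in\Psi^r$ have symbol $(1+G(y;\xi))^{r/2}$.

We have $[\Lambda,B]\in\Psi^r$, because the $e_k$ are independent of $x$. Also $[\Lambda,Q]\in\Psi^r$, because the symbols Poisson commute. The principal symbol of $[\Lambda,a]Q$ is $ir\w{G\nabla_xa,\xi}G(\xi)^{r/2}$. Hence, modulo $\Psi^r$,
\[
\Lambda L\equiv\big(aQ+B+r\w{G\nabla_xa,\nabla_x}\big)\Lambda .
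\]
Since $\dv A=\w{G\nabla_xa,\nabla_x}+a\dv G$, this reads
\begin{equation}\label{conj}
\Lambda L\equiv L''\Lambda,\qquad L''=L'-ra\dv G,\qquad L'=\sum\partial_ia_{ij}\partial_j+B_s .
\end{equation}

Apply Proposition~\ref{l2prop} with $X=B_s$. The vector field $\dv G$ contains only $x$ derivatives, $G$ is positive definite, and $|a|\le C\delta$ in $U_\delta$. Therefore \eqref{l2} gives $\mn{a(\dv G)w}\le C\delta\mn{L'w}$. It follows that for small $\delta$
\[
\mn w\le C\delta\mn{L''w},\qquad w\in C_0^\infty(U_\delta).
\]

Take $w=\chi\Lambda v$, where $\chi\in C_0^\infty(U_\delta)$ equals $1$ on a ball centered at $y_0$, and $v$ is supported in the concentric ball of half the radius. The commutator $[L'',\chi]$ contains no $z$ derivatives. By pseudolocality, $(1-\chi)\Lambda v$ and $[L'',\chi]\Lambda v$ have $L^2$ norms at most $C_\delta\mn v_{r-1}$. Using \eqref{conj} and the ellipticity of $\Lambda$, we get
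\[
\mn v_r\le C\delta\big(\mn{Lv}_r+\mn v_r\big)+C_\delta\mn v_{r-1}.
\]
Fix $\delta$ so that $C\delta\le1/4$. Since $r\ge1$, the quotient $\mn v_{r-1}/\mn v_r$ tends to $0$ uniformly with the diameter of the support of $v$. The last term can therefore be absorbed as well.
\end{proof}

\section{The proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{necthm}]
By Remark~\ref{estrem}, the estimate \eqref{est} holds for some $M$ and $N$ in a neighborhood $V$ of $y_0$ in which \eqref{T} is valid. In the second statement we can use the given $N$. Suppose that $(\Psi_s)$ fails in $V$ for some $s\ge N$, and apply Proposition~\ref{normprop}. Cases (Ia) and (II) are excluded by Proposition~\ref{degprop}. In case (Ib) we have $1/\beta>s\ge N$, so it is excluded by Proposition~\ref{simpleprop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{meathm}]
The necessity is Theorem~\ref{necthm} with $N=0$. If $(\Psi_0)$ holds at $y_0$, we apply Proposition~\ref{maxprop} with $X=B$. For small $\delta$ the term $cv$ can be absorbed, so $|v|_0\le C|Lv|_0$ for $v\in C_0^\infty(U_\delta)$. If $f$ is a finite measure on $U_\delta$, the linear form $Lv\mapsto\w{f,v}$ is thus well defined and bounded in the maximum norm. By the Hahn--Banach and Riesz theorems it is given by a finite measure $u$, and then $Pu=f$.
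\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
(i) The hypotheses imply \eqref{T}, so (1) implies (3) by Theorem~\ref{necthm}. Clearly (3) implies (2). Assume (2). If $a(y_0)\ne0$, then $(\Psi_0)$ holds at $y_0$ and Theorem~\ref{meathm} applies. So let $a(y_0)=0$.

We may assume that $B_s(y_0)\ne0$. Indeed, if $B_s(y_0)=0$, then $\dv A\neq0$ at $y_0$ by \eqref{standing}. Hence $B_{s+1}a=G(\nabla_xa)>0$ at $y_0$, and we can replace $s$ by $s+1$. Proposition~\ref{sobprop} and the Hahn--Banach theorem now give a fixed neighborhood of $y_0$ in which $Pu=f$ has a solution with $\mn u_{-s-1}<\infty$ whenever $\mn f_{-s-1}<\infty$. This proves (1).

(ii) The sufficiency follows from Theorem~\ref{meathm}. Conversely, suppose that $(\Psi_0)$ fails in every neighborhood of $y_0$, and apply Proposition~\ref{normprop} with $s=0$. In case (Ib) there would be a zero of $A$ at which $(\dv A)t=-\beta\ne0$, contrary to the hypothesis. So (Ia) or (II) occurs in every neighborhood of $y_0$. By Proposition~\ref{degprop} and Remark~\ref{estrem}, $P$ is not solvable at $y_0$.
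\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The necessity is contained in Theorem~\ref{necthm}. Conversely, by Leibniz' rule,
\[
\partial_x^NL=(a\partial_x^2+B_N)\partial_x^N+\sum_{j\le N}c_j\partial_x^j
\]
with smooth $c_j$. For $v\in C_0^\infty(U_\delta)$ and $j\le N$ we have $|\partial_x^jv|_0\le C|\partial_x^Nv|_0$. Proposition~\ref{maxprop} with $X=B_N$, applied to $\partial_x^Nv$, therefore gives $|v|_0\le C|\partial_x^NLv|_0$ when $\delta$ is small. By duality, $Pu=f$ has a solution that is the $N$th derivative in $x$ of a finite measure.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ak} T. Akamatsu, \emph{Hypoellipticity of second order operators in $\br^2$ of the form $fX^2+Y+g$}, Osaka J. Math. \textbf{33} (1996), 607--628.

\bibitem{BF1} R. Beals and C. Fefferman, \emph{On local solvability of linear partial differential equations}, Ann. of Math. \textbf{97} (1973), 482--498.

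\bibitem{BF2} R. Beals and C. Fefferman, \emph{On hypoellipticity of second order operators}, Comm. Partial Differential Equations \textbf{1} (1976), 73--85.

\bibitem{CCP} F. Colombini, P. Cordaro and L. Pernazza, \emph{Local solvability for a class of evolution equations}, J. Funct. Anal. \textbf{258} (2010), 3469--3491.

\bibitem{CJS} F. Colombini, E. Jannelli and S. Spagnolo, \emph{Well-posedness in the Gevrey classes of the Cauchy problem for a non-strictly hyperbolic equation with coefficients depending on time}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{10} (1983), 291--312.

\bibitem{CPT} F. Colombini, L. Pernazza and F. Treves, \emph{Solvability and nonsolvability of second-order evolution equations}, in Hyperbolic Problems and Related Topics, International Press, 2003, 111--120.

\bibitem{D1} N. Dencker, \emph{The resolution of the Nirenberg--Treves conjecture}, Ann. of Math. \textbf{163} (2006), 405--444.

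\bibitem{D2} N. Dencker, \emph{Solvability and limit bicharacteristics}, arXiv:1506.05675.

\bibitem{D3} N. Dencker, \emph{Solvability of subprincipal type operators}, arXiv:1706.06676.

\bibitem{FP1} S. Federico and A. Parmeggiani, \emph{Local solvability of a class of degenerate second order operators}, Comm. Partial Differential Equations \textbf{41} (2016), 484--514.

\bibitem{FP2} S. Federico and A. Parmeggiani, \emph{On the local solvability of a class of degenerate second order operators with complex coefficients}, arXiv:1807.01040.

\bibitem{GG} M. Ghisi and M. Gobbino, \emph{Higher order Glaeser inequalities and optimal regularity of roots of real functions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{12} (2013), 1001--1021.

\bibitem{H1} L. H\"ormander, \emph{Linear Partial Differential Operators}, Springer, 1963.

\bibitem{H2} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. \textbf{119} (1967), 147--171.

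\bibitem{H3} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators IV}, Springer, 1985.

\bibitem{K} Y. Kannai, \emph{An unsolvable hypoelliptic differential operator}, Israel J. Math. \textbf{9} (1971), 306--315.

\bibitem{KN} J. J. Kohn and L. Nirenberg, \emph{Degenerate elliptic-parabolic equations of second order}, Comm. Pure Appl. Math. \textbf{20} (1967), 797--872.

\bibitem{L} N. Lerner, \emph{Sufficiency of condition $(\psi)$ for local solvability in two dimensions}, Ann. of Math. \textbf{128} (1988), 243--258.

\bibitem{M} G. Mendoza, \emph{A necessary condition for solvability for a class of operators with involutive double characteristics}, Contemp. Math. \textbf{27} (1984), 193--197.

\bibitem{MU} G. Mendoza and G. Uhlmann, \emph{A necessary condition for local solvability for a class of operators with double characteristics}, J. Funct. Anal. \textbf{52} (1983), 252--256.

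\bibitem{NT} L. Nirenberg and F. Treves, \emph{On local solvability of linear partial differential equations I, II}, Comm. Pure Appl. Math. \textbf{23} (1970), 1--38 and 459--509.

\bibitem{OR} O. A. Oleinik and E. V. Radkevich, \emph{Second Order Equations with Nonnegative Characteristic Form}, Plenum Press, 1973.

\bibitem{V} A. Vasy, \emph{Microlocal analysis of asymptotically hyperbolic and Kerr--de Sitter spaces}, Invent. Math. \textbf{194} (2013), 381--513.

\end{thebibliography}

\end{document}
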